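\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zs}{z_\star}

\title{A short proof of the emergence of extended states at zero\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coste and Salez gave explicit criteria for the expected spectral measure of a unimodular Galton--Watson tree to have, or not to have, extended states at zero. For the Erd\H{o}s--R\'enyi graph, these place the transition at average degree $c=e$. We derive their two theorems, in full generality, from one elementary identity for the resolvent. The formula for the atom at zero, an input of the original proof, comes out along the way. The identity also decides the critical case that they left open: at $c=e$, the mass of $[-\varepsilon,\varepsilon]\setminus\{0\}$ is at least of order $(\log\frac1\varepsilon)^{-12}$.
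\end{abstract}

\tableofcontents

\section{Introduction}

How much spectral mass does a sparse random graph put near the origin, apart from its kernel? We give a short answer for all graphs that converge locally to a unimodular Galton--Watson tree, starting with the example from which the question arose.

\subsection{The Bauer--Golinelli prediction}

As $n\to\infty$, the empirical eigenvalue distribution of the Erd\H{o}s--R\'enyi graph $G(n,c/n)$ converges to a deterministic measure $\mu_c$ \cite{BL10}. Following \cite{CS21}, say that a measure $\mu$ on $\R$ has \emph{no extended states at zero} if
\begin{equation}
H(\varepsilon):=\mu\big([-\varepsilon,\varepsilon]\setminus\{0\}\big)
\end{equation}
is $o(\varepsilon)$ as $\varepsilon\to0$, and that it has \emph{extended states at zero} if not. Bauer and Golinelli \cite{BG01} predicted that $\mu_c$ passes from the first behaviour to the second at $c=e$. Coste and Salez \cite{CS21} proved this for all $c\neq e$, as a special case of two theorems about random trees.

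\subsection{General framework}

\paragraph{Unimodular Galton--Watson trees.}
Let $\pi$ be a probability distribution on $\{0,1,2,\ldots\}$ with mean $d\in(0,\infty)$, and put $\widehat\pi_k=(k+1)\pi_{k+1}/d$. We write $\hP$ for the law of the Galton--Watson tree with offspring distribution $\widehat\pi$. We write $\PP$ for the law of the tree whose root has a $\pi$-distributed number of children, each carrying an independent tree of law $\hP$. The latter is the unimodular Galton--Watson tree, the local limit of random graphs with degree distribution $\pi$.

\paragraph{Spectral measures.}
The adjacency operator $A$ of a unimodular random graph is almost surely essentially self-adjoint \cite[Proposition 2.2]{Bor17}. Deleting the edges at one vertex is a bounded perturbation, so this property also holds for the subtrees of the root, and hence under $\hP$. A tree $T$ with root $o$ therefore has a spectral measure $\mu_T$, the probability measure defined by
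\[
\langle \delta_o,(A-\zeta)^{-1}\delta_o\rangle=\int_\R\frac{\mu_T(\dd\lambda)}{\lambda-\zeta},\qquad \zeta\in\mathbb C\setminus\R .
\]
We study $\mu:=\EE[\mu_T]$. When $\pi$ is Poisson with mean $c$, this is $\mu_c$.

\paragraph{State of the art.}
Bordenave, Lelarge and Salez computed $\mu(\{0\})$ when $\pi$ has a second moment \cite{BLS11}. They also found the matching number, assuming only a finite mean \cite{BLS13}, which extends the formula of Karp and Sipser \cite{KS81}. A continuous part is known to exist for supercritical trees \cite{BSV17}, and an absolutely continuous part for Poisson trees of large mean degree \cite{AB23}; see \cite{Bor25} for a survey. We know of no proof of the criteria below other than the one in \cite{CS21}.

\subsection{Results}

As in \cite{CS21}, we assume only that $\pi$ has a finite mean and that $\pi_0+\pi_1<1$. Let $\varphi$ and $\hphi=\varphi'/d$ be the generating functions of $\pi$ and $\widehat\pi$. For $z\in[0,1]$, define
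\begin{equation}
f(z):=1-\hphi(z),\qquad M(z):=\varphi(z)+(1-z)\varphi'(z)+\varphi(f(z))-1 .
\end{equation}
The map $f$ is strictly decreasing and has a unique fixed point $\zs\in(0,1)$. Set $\kappa:=\hphi'(\zs)$. The criteria involve two conditions:
\begin{enumerate}[(i)]
\item $\zs$ is the only maximizer of $M$ on $[0,1]$;
\item $M''(\zs)\neq0$, which is the same as $\kappa\neq1$.
\end{enumerate}
The first two statements are the main theorems of \cite{CS21}.

\begin{theorem}[No extended states at zero]\label{th:noext}
The integral $\int_{\R\setminus\{0\}}\lambda^{-2}\,\mu(\dd\lambda)$ is finite if and only if both (i) and (ii) hold. In that case $H(\varepsilon)=o(\varepsilon^2)$, and so $\mu$ has no extended states at zero.
\end{theorem}

\begin{theorem}[Extended states at zero]\label{th:ext}
Whenever (i) does not hold, $\mu$ has extended states at zero.
\end{theorem}

We obtain the necessity of (ii) in Theorem \ref{th:noext} in the following stronger form, which settles the case left open in \cite{CS21}.

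\begin{theorem}[The critical case]\label{th:crit}
If (i) holds and (ii) does not, then
\[
\liminf_{\varepsilon\to0}\ \Big(\log\frac1\varepsilon\Big)^{12}H(\varepsilon)>0 .
\]
In particular, $\mu$ has extended states at zero.
\end{theorem}

For the Poisson law, $\kappa=c(1-\zs)$ solves $\kappa e^\kappa=c$, so $\kappa-1$ has the sign of $c-e$. If $c>e$, then $M''(\zs)>0$ by \eqref{eq:Mprime} below, and (i) fails. If $c\le e$, then $(f\circ f)'(z)=cue^{-u}$ with $u=c\hphi(z)$, which is less than $1$ except at one point at most. Hence $\zs$ is the only fixed point of $f\circ f$, and (i) holds by Lemma \ref{lm:M}. Thus \emph{$\mu_c$ has extended states at zero if and only if $c\ge e$.} Like the definition of extended states, this concerns the amount of mass near zero and not its spectral type.

\paragraph{Method and credits.}
The proof in \cite{CS21} starts from the value, computed in \cite{BLS11}, of the probability that $\mu_T$ has an atom at zero. It then sorts subtrees into three types, derives a mass transport formula, and estimates an inverse moment of the atom through an integral transform. A separate argument on convergence in probability gives Theorem \ref{th:ext}.

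Here everything follows from Proposition \ref{pr:key}, an identity valid for any way of marking the subtrees. When the marked subtrees are those with an atom at zero, it is essentially a step in \cite[Section 2.3]{CS21}. The use of size-biasing and monotonicity to bring out $M$ goes back to \cite[Section 2.4]{BLS11}. The new idea is to mark the subtrees whose resolvent exceeds a given \emph{quantile}, at a fixed distance from the real axis. This one choice gives all the lower bounds. For the upper bound we keep the two-generation scheme of \cite[Section 3.2]{CS21}, with a plain truncation in place of the integral transform. Our only spectral inputs are self-adjointness and the Schur complement formula.

\section{Main ingredients}

We first express the three theorems through a single function $m(t)$. We then recall the recursion on trees and deduce the key identity.

\subsection{Stieltjes transform}

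For $t>0$, let
\[
m(t):=\int_\R\frac{t^2}{\lambda^2+t^2}\,\mu(\dd\lambda),\qquad m^\star(t):=m(t)-\mu(\{0\}),
\]
so that $m(t)\downarrow\mu(\{0\})$ as $t\downarrow0$. The next lemma is routine; compare \cite[Section 2.1]{CS21}.

\begin{lem}[From $m^\star$ to $H$]\label{lm:taub}
As $t,\varepsilon\to0$, the following hold.
\begin{enumerate}[(a)]
\item If $m^\star(t)=O(t^2)$, then $\int_{\R\setminus\{0\}}\lambda^{-2}\mu(\dd\lambda)<\infty$. If this integral is finite, then $H(\varepsilon)=o(\varepsilon^2)$.
\item If $H(\varepsilon)=o(\varepsilon)$, then $m^\star(t)=o(t)$.
\item $H(\varepsilon)\ge m^\star(\varepsilon^2)-\varepsilon^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $m^\star(t)/t^2$ increases to the integral, and that $H(\varepsilon)\le\varepsilon^2\int_{0<|\lambda|\le\varepsilon}\lambda^{-2}\mu(\dd\lambda)$. For (b), apply dominated convergence in the Fubini formula
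\[
\frac{m^\star(t)}{t}=\int_0^\infty\frac{H(tu)}{tu}\,\frac{2u^2}{(1+u^2)^2}\,\dd u .
\]
For (c), take $t=\varepsilon^2$ and use $t^2/(\lambda^2+t^2)\le\varepsilon^2$ for $|\lambda|>\varepsilon$.
\end{proof}

\subsection{Local recursion}

Let $T_1,\ldots,T_D$ be the subtrees rooted at the children of the root of $T$. For any function $F$ of a rooted tree, we abbreviate $F(T)$ to $F$ and $F(T_i)$ to $F_i$. Fix $t>0$ and set
\[
X:=\int_\R\frac{t}{\lambda^2+t^2}\,\mu_T(\dd\lambda)\in(0,1/t],\qquad \alpha:=\mu_T(\{0\}).
\]
Then $m(t)=\EE[tX]$, and $tX\downarrow\alpha$ as $t\downarrow0$. Since $T$ is bipartite, $\mu_T$ is symmetric, so its Stieltjes transform at $\mathrm{i}t$ is $\mathrm{i}X$. The Schur complement formula \cite[Section 2.2]{BLS11} then reads
\begin{equation}\label{eq:rec}
X=\frac1{t+\sum_iX_i},\qquad\text{that is,}\qquad 1=tX+\sum_iXX_i .
\end{equation}
(On a finite tree, $tX$ and $XX_i$ are the probabilities that the root is unmatched, or matched to its $i$th child, in the monomer--dimer model; see \cite{BLS13}. We do not use this.)

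For bounded functions $F,G$ of a rooted tree, define the symmetric bilinear form
\[
\langle F,G\rangle:=d\ \hE\left[\frac{X\widetilde X}{1+X\widetilde X}\,F\,\widetilde G\right],
\]
where the tilde refers to a second, independent tree of law $\hP$. Let $T^{i}$ be the rooted tree $T$ with $T_i$ removed. Then
\begin{equation}\label{eq:bias}
\EE\Big[\sum_iXX_i\,F(T^{i})\,G_i\Big]=\langle F,G\rangle .
\end{equation}
Indeed, \eqref{eq:rec} gives $1/X=1/X(T^i)+X_i$, so that $XX_i=X(T^i)X_i/(1+X(T^i)X_i)$. Given $D=n$, the $n$ summands have the same law, and $n\pi_n=d\,\widehat\pi_{n-1}$.

\subsection{The key identity}

We give each vertex an independent uniform label in $[0,1]$, which will only serve to break ties. A \emph{mark} is a measurable $\{0,1\}$-valued function $\xi$ of a labelled rooted tree. To a mark we associate
\[
K:=\sum_i\xi_i,\qquad \xi':=\prod_i(1-\xi_i),\qquad W:=\frac{t+\sum_i(1-\xi_i)X_i}{t+\sum_iX_i}.
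\]
Thus $K$ counts the marked children, and $\xi'=\one_{(K=0)}$ is a new mark. We write $\xi''=(\xi')'$. If $\hP(\xi=0)=z$, then independence gives
\begin{equation}\label{eq:levels}
\hP(\xi'=0)=f(z),\qquad \hP(\xi''=0)=f(f(z)).
\end{equation}

\begin{prop}[Key identity]\label{pr:key}
For every $t>0$ and every mark $\xi$, with $z=\hP(\xi=0)$,
\begin{equation}\label{eq:key}
m(t)-M(z)=\EE\big[tX(1-\xi'')\big]+\EE\big[W\one_{(K\ge2)}\big]+\langle1-\xi',\,\xi-\xi''\rangle .
\end{equation}
\end{prop}

\begin{proof}
We have $\EE[\xi'']=\varphi(f(z))$ and $\PP(K\ge2)=1-\varphi(z)-(1-z)\varphi'(z)$. Hence
\[
M(z)=\EE[\xi'']-\PP(K\ge2).
\]
Multiply $1=tX+\sum_iXX_i$ by $\xi''$. Since $\xi''=\xi''(T^i)(1-\xi'_i)$ for each $i$, formula \eqref{eq:bias} gives
\[
\EE[\xi'']=\EE[tX\xi'']+\langle\xi'',1-\xi'\rangle .
\]
Next, multiply $1=W+\sum_iXX_i\xi_i$ by $\one_{(K\ge2)}$. Since $\xi_i\one_{(K\ge2)}=(1-\xi'(T^i))\,\xi_i$, formula \eqref{eq:bias} gives
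\[
\PP(K\ge2)=\EE\big[W\one_{(K\ge2)}\big]+\langle1-\xi',\xi\rangle .
\]
Subtract, and use $m(t)=\EE[tX]$ and the symmetry of the form.
\end{proof}

\section{The spectrum near zero}

The first two terms on the right of \eqref{eq:key} are non-negative. After some calculus on $M$, we choose one mark for which the third term is non-negative and another for which it vanishes. The theorems then follow by estimating the first two terms.

\subsection{The function $M$}

On $(0,1)$, the function $M$ is analytic, $\varphi''$ is positive, and
\begin{equation}\label{eq:Mprime}
M'(z)=\varphi''(z)\big(f(f(z))-z\big),\qquad M''(\zs)=\varphi''(\zs)(\kappa^2-1).
\end{equation}

\begin{lem}[Maximizers]\label{lm:M}
Every maximizer $z$ of $M$ satisfies $f(f(z))=z$. If (i) fails, there is a maximizer $z<\zs$.
\end{lem}

\begin{proof}
If $f(f(z))>z$, then $z<1$ and $M'>0$ just to the right of $z$. If $f(f(z))<z$, then $z>0$ and $M'<0$ just to the left of $z$. This proves the first claim. The expression
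\[
M(z)=\varphi(z)+\varphi(f(z))+d(1-z)(1-f(z))-1
\]
now shows that $f$ maps maximizers to maximizers. Finally, $f$ maps $(\zs,1]$ into $[0,\zs)$.
\end{proof}

\subsection{Two marks}

Fix $t>0$, and let $Q(u):=\inf\{x\ge0:\hP(X\le x)\ge u\}$ be the quantile function of $X$. Breaking ties with the label of the root, we can write $X=Q(U)$ almost surely under $\hP$, where $U$ is a function of the labelled tree that is uniform on $[0,1]$. We record that
\begin{equation}\label{eq:Q}
Q(\zs)\le1 .
\end{equation}
Indeed, by \eqref{eq:rec}, $X>1$ forces $X_i\le1$ for all $i$. So $q=\hP(X\le1)$ satisfies $1-q\le\hphi(q)$, which means that $q\ge\zs$.

\begin{lem}[The quantile mark]\label{lm:quant}
Let $z\in[0,1]$ satisfy $f(f(z))\ge z$, and let $\xi=\one_{(U>z)}$. Then
\[
m(t)\ge M(z)+\EE\big[W\one_{(K\ge2)}\big].
\]
\end{lem}

\begin{proof}
Let $g(x)=xy/(1+xy)$ with $y>0$, a non-negative increasing function. Considering the cases $\xi=1$ and $\xi=0$, we see that $\big(g(X)-g(Q(z))\big)(\xi-\xi'')\ge0$. By \eqref{eq:levels},
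\[
\hE\big[g(X)(\xi-\xi'')\big]\ge g(Q(z))\,\big(f(f(z))-z\big)\ge0 .
\]
Conditioning on the tree that carries $1-\xi'$, we deduce that the last term of \eqref{eq:key} is non-negative.
\end{proof}

\begin{lem}[The kernel mark]\label{lm:ker}
Let $\xi=\one_{(\alpha>0)}$ and $z_0=\hP(\alpha=0)$. Then $\xi''=\xi$ and $\mu(\{0\})=M(z_0)=\max M$. Moreover,
\begin{equation}\label{eq:ker}
m^\star(t)=\EE\big[tX(1-\xi)\big]+\EE\big[W\one_{(K\ge2)}\big].
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:rec} twice and let $t\to0$. With $j$ running over the children of $i$, we get
\[
\frac1\alpha=1+\sum_i\frac1{\sum_j\alpha_{ij}}\qquad\text{in }[0,\infty].
\]
So $\alpha>0$ exactly when every child has a marked child, which says that $\xi=\xi''$. By \eqref{eq:key}, the right side of \eqref{eq:ker} equals $m(t)-M(z_0)$.

Both integrands in \eqref{eq:ker} lie in $[0,1]$ and tend to $0$ with $t$. For the first, $tX\to\alpha$. For the second, multiply the numerator and the denominator of $W$ by $t$: they tend to $0$ and to $\sum_i\alpha_i$ respectively, and the latter is positive when $K\ge2$. Hence $\mu(\{0\})=M(z_0)$, and \eqref{eq:ker} follows. Finally, Lemma \ref{lm:quant} at a maximizer of $M$ gives $m(t)\ge\max M$ for all $t$, so $M(z_0)=\max M$.
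\end{proof}

\subsection{Proof of Theorem \ref{th:noext}}

If (i) or (ii) fails, then $\mu$ has extended states at zero by Theorems \ref{th:ext} and \ref{th:crit}, which are proved independently below. The integral is then infinite by Lemma \ref{lm:taub}(a).

Now assume (i) and (ii). By Lemma \ref{lm:taub}(a), it suffices to show that $m^\star(t)=O(t^2)$. We have $\kappa<1$ by \eqref{eq:Mprime}, and $z_0=\zs$ by Lemma \ref{lm:ker}. Take $\xi=\one_{(\alpha>0)}$. If a child is marked, then $\sum_iX_i\to\infty$ as $t\to0$, and so $\alpha=0$. Thus $\xi\le\xi'$. These two marks have the same mean under $\hP$, because $f(\zs)=\zs$. Hence $\xi=\xi'$ almost surely under $\hP$. Applying this to the children gives $\xi'=\xi''=\xi$ almost surely under $\PP$ too. So under both laws, $1-\xi=\one_{(K\ge1)}$. Set
\[
a:=\hE\big[\xi/X\big],\qquad b:=\hE\big[(1-\xi)X\big]\le1/t .
\]
We claim that $a$ and $b$ are $O(t)$. First, by \eqref{eq:rec},
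\[
a=\hE\Big[\Big(t+\sum_iX_i\Big)\prod_j(1-\xi_j)\Big]=t\,\hphi(\zs)+\hphi'(\zs)\,b\le t+\kappa b .
\]
Next, since $\hP(\alpha\le\theta)\downarrow\zs$ as $\theta\downarrow0$ and $\kappa<1$, we can fix $\theta>0$ with $\hphi'\big(\hP(\alpha\le\theta)\big)\le1$. Recall that $X\le1/X_i$ for every child $i$, and that $1/X_i\le t/\theta$ when $\alpha_i>\theta$. Therefore
\[
X\one_{(K\ge1)}\le\frac t\theta+\sum_i\frac{\xi_i}{X_i}\prod_{j\neq i}\one_{(\alpha_j\le\theta)} .
\]
Taking expectations under $\hP$ gives
\[
b\le \frac t\theta+\hphi'\big(\hP(\alpha\le\theta)\big)\,a\le\frac t\theta+t+\kappa b .
\]
As $b<\infty$ and $\kappa<1$, the claim follows.

It remains to bound \eqref{eq:ker}. We use $W=tX+\sum_iXX_i(1-\xi_i)$, enlarge $\{K\ge2\}$ to $\{K\ge1\}$, and apply \eqref{eq:bias}:
\[
m^\star(t)\le2t\,\EE\big[X\one_{(K\ge1)}\big]+\langle1-\xi',1-\xi\rangle\le2t\,da+db^2=O(t^2).
\]
The second inequality uses $X\one_{(K\ge1)}\le\sum_i\xi_i/X_i$ for the first term, and $\xi'=\xi$ and $x/(1+x)\le x$ for the second. \qed

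\subsection{Proof of Theorem \ref{th:ext}}

By Lemma \ref{lm:M}, there is a maximizer $z<\zs$, and $f(f(z))=z$. Use the mark $\one_{(U>z)}$, and fix $n\ge2$ with $\pi_n>0$. With probability $\pi_n(\zs-z)^n$, the root has $n$ children and all the $U_i$ lie in $(z,\zs]$. On this event $K=n$, and every $X_i$ is at most $1$ by \eqref{eq:Q}, so $W\ge t/(t+n)$. Lemmas \ref{lm:quant} and \ref{lm:ker} give
\[
m^\star(t)\ge\pi_n(\zs-z)^n\,\frac{t}{t+n}\qquad\text{for all }t>0 .
\]
This is not $o(t)$, and Lemma \ref{lm:taub}(b) concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:crit}}

The analytic function $M$ has a strict maximum at $\zs$, and $M''(\zs)=0$. Its first non-zero derivative at $\zs$ is therefore negative and of even order at least $4$. By \eqref{eq:Mprime}, there are $\delta\in(0,\zs/2]$ and $C<\infty$ such that
\begin{equation}\label{eq:flat}
f(f(z))\ge z\quad\text{and}\quad M(z)\ge\max M-C(\zs-z)^4\qquad\text{for }z\in[\zs-\delta,\zs].
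\end{equation}
Moreover, $\pi_n>0$ for some $n\ge3$. Otherwise $\hphi$ would be affine with slope $\kappa=1$, so $f\circ f$ would be the identity and $M$ would be constant.

Fix $t>0$. Let $N=\lceil\log(1+1/t)\rceil$ and $h=\eta N^{-4}$, where the constant $\eta\in(0,\delta/2]$ is chosen below. Split $[\zs-2Nh,\zs]\subseteq[\zs-\delta,\zs]$ into $N$ intervals of length $2h$. On $[0,\zs]$, the non-decreasing function $t+Q$ stays between $t$ and $t+1$ by \eqref{eq:Q}, so it grows by a factor at most $e^N$. One of our intervals, say $[z-h,z+h]$, must then satisfy
\[
t+Q(z+h)\le e\,\big(t+Q(z-h)\big).
\]
Use the mark $\one_{(U>z)}$. With probability $\pi_nh^3(\zs/2)^{n-3}$, the root has $n$ children and
\[
U_1,U_2\in(z,z+h],\qquad U_3\in(z-h,z],\qquad U_4,\ldots,U_n\le\zs/2 .
\]
On this event $K=2$ and
\[
W\ge\frac{t+Q(z-h)}{t+nQ(z+h)}\ge\frac1{ne}.
\]
Put $\gamma=\pi_n(\zs/2)^{n-3}/(ne)$. Lemmas \ref{lm:quant} and \ref{lm:ker}, together with \eqref{eq:flat}, give
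\[
m^\star(t)\ge\gamma h^3-C(2Nh)^4=\eta^3(\gamma-16C\eta)\,N^{-12}.
\]
Choose $\eta$, independently of $t$, so that $16C\eta<\gamma$. For $t=\varepsilon^2$ with $\varepsilon$ small, we have $N\le3\log(1/\varepsilon)$, and the theorem follows from Lemma \ref{lm:taub}(c). \qed

\end{document}
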